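\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2}}

\begin{document}
\title{\bf Well-posedness and asymptotic behaviour\\ for fractional porous medium equations
on bounded domains:\\ a short proof by comparison of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bonforte, Sire and V\'azquez on the Dirichlet problem
for $u_t+\A(u^m)=0$, where $\A$ is the spectral or the restricted fractional Laplacian.
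Existence and uniqueness follow from a one-sided computation of a subdifferential. Convergence
to the friendly giant and its sharp rate follow from one pointwise inequality and a comparison
principle for the potentials $\A^{-1}u$. No Harnack principle, boundary estimate of the Green
function, nonlinear regularity theory or extension method is used. The argument also identifies
exactly the data for which the relative error tends to zero. An Appendix shows that the
restrictions we add to the original statements are necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

The porous medium equation with fractional diffusion,
\begin{equation}\label{eq}
\partial_tu+\A(u^m)=0\qquad\mbox{in }(0,\infty)\times\Omega,
\end{equation}
combines a degenerate nonlinearity with long-range interactions. Here $m>1$, $\Omega\subset\RR^d$
is a bounded, connected, smooth domain, $d\ge1$, and $\A$ is a Dirichlet fractional Laplacian of
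order $2s\in(0,2)$. Bonforte, Sire and V\'azquez \cite{BSV} showed that the problem is well posed
in the dual $H^*$ of the energy space, and that nonnegative solutions approach the
separate-variables solution $U(t,x)=t^{-1/(m-1)}S(x)$, known as the friendly giant. For $s=1$
these results go back to Brezis \cite{Br1} and to Aronson and Peletier \cite{AP}; see also
\cite{DK,V}.

The existence proof in \cite{BSV} identifies the energy space by interpolation theory, and then
proves by an approximation argument that $u\mapsto\A(u^m)$ is maximal monotone. Uniform
convergence is deduced from H\"older regularity. The rate in relative error comes from the Global
Harnack Principle of \cite{BV}, which rests on Green function bounds, smoothing effects and
weighted $L^1$ estimates. The closest later work is that of Bonforte, Figalli and V\'azquez
\cite{BFV}. It covers many more operators, and shows that the Harnack principle can fail for the
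spectral operator when $2s\le1-1/m$. Its rates are again derived from Harnack bounds, which remain
the starting point of the finer theory \cite{BFR,HJX}. A different existence proof, for power
nonlinearities and data in $L^{m+1}$, is given in \cite{Ch}.

Our aim is to reach the results of \cite{BSV} directly. For existence we keep the gradient flow
of Brezis, but observe that only the easy half of the description of the subdifferential is
needed. For the asymptotics, put $G=\A^{-1}$ and $v=t^{1/(m-1)}u$. Everything follows from
\begin{equation}\label{intro}
0\le S^m-v(2t)^m\le\kappa\,G\big(S-v(t)\big),\qquad\kappa=\kappa(m).
\end{equation}
The smoothing property of $G$ turns \eqref{intro} into uniform convergence. Moreover, the flow
preserves the order of potentials. Thus, if $Gu_0$ lies above a positive multiple of $GS$, the
right-hand side of \eqref{intro} is at most $CS^m/t$, which is the sharp rate. Whether $Gu_0$ does
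so is a linear question about the datum alone.

Several ingredients are borrowed. The monotonicity of $v$ in time is due to B\'enilan and
Crandall \cite{BC}. The device of combining it with the time integral of $\partial_tGu=-u^m$ is
due to Bonforte and V\'azquez \cite{BV}, and is basic in \cite{BFV}. Potentials were used by
Pierre \cite{P} to prove uniqueness, and Kim and McCann \cite{KM} compared Newtonian potentials to
obtain the rate $1/t$ for fast diffusion in $\RR^d$. What we add is the use of such a comparison
in place of the Harnack principle for the Dirichlet problem, and the resulting two-sided estimate
of Theorem \ref{T3}, which we have not seen elsewhere.

\section{Operators, solutions, and main results}

\subsection{The two operators}\label{ops}

\noindent$\bullet$ {\sl The spectral fractional Laplacian} (SFL) is the $s$-th power of the
Dirichlet Laplacian of $\Omega$.

\smallskip\noindent$\bullet$ {\sl The restricted fractional Laplacian} (RFL) is the operator in
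$L^2(\Omega)$ associated with the closure of the form
\begin{equation}\label{form}
\frac{c_{d,s}}2\iint_{\RR^d\times\RR^d}\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{d+2s}}\rd x\rd y,
\qquad f,g\in C_c^\infty(\Omega).
\end{equation}

\noindent$\bullet$ {\sl Notation and linear facts.} In both cases $(\lambda_k,\Phi_k)$ are the
eigenvalues and normalized eigenfunctions, and $H$ is the domain of $\A^{1/2}$, with
$\|w\|_H=\|\A^{1/2}w\|_2$. The operator $\A:H\to H^*$ is an isometry with inverse $G$. We write
$\langle\cdot,\cdot\rangle$ for the duality pairing, so that $(f,g)_{H^*}=\langle f,Gg\rangle$.
For $f\in H^*$, the inequality $f\ge0$ means that $\langle f,w\rangle\ge0$ whenever $0\le w\in H$.
Integrals with no indicated domain are over $\Omega$, and inequalities between functions hold a.e.

We use the following standard facts. The space $C_c^\infty(\Omega)$ is dense in $H$, so $H^*$ is a
space of distributions. The inclusions $H\subset L^2\subset H^*$ are compact. The semigroup
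$e^{-t\A}$ has a positive symmetric kernel $k_t$, dominated by the fractional heat kernel of
$\RR^d$ (see \cite{CS,SV}). Hence $\int k_t(x,y)\rd y\le1$ and $k_t\le Ct^{-d/2s}$, and $\Phi_1$ is
positive and bounded. Two consequences will be needed.

\smallskip\noindent(a) {\sl Markov property.} If $\eta$ is $1$-Lipschitz and $\eta(0)=0$, then
$\|\eta(w)\|_H\le\|w\|_H$. Taking $\eta(r)=|r|$ gives
\begin{equation}\label{markov}
(w,w_+)_H\ge\|w_+\|_H^2\qquad\mbox{for all }w\in H.
\end{equation}
(b) {\sl Smoothing.} The operator $G=\int_0^\infty e^{-t\A}\rd t$ has a positive kernel, and
\begin{equation}\label{smooth}
G:L^q\to L^r\ \mbox{ is bounded if }\ 0\le1/q-1/r<2s/d,\quad 1\le q,r\le\infty.
\end{equation}
Indeed, $\|e^{-t\A}\|_{q\to r}$ is at most $Ct^{-\frac d{2s}(\frac1q-\frac1r)}$, and it decays
exponentially as $t\to\infty$.

\subsection{The evolution problem. Existence and uniqueness}

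Let $\varphi$ be any increasing homeomorphism of $\RR$ with $\varphi(0)=0$, for instance
$\varphi(r)=r^m:=|r|^{m-1}r$ with $m>0$. Consider
\begin{equation}\label{prob}
\partial_tu+\A\varphi(u)=0\quad\mbox{in }(0,\infty)\times\Omega,\qquad u(0)=u_0.
\end{equation}

\begin{defn}\label{def}
An $H^*$-solution on $[0,T]$ is a function $u\in C([0,T];H^*)$ with $u(0)=u_0$, such that
$u(t)\in L^1(\Omega)$ for a.e.\ $t$, $\varphi(u)\in L^1_{\rm loc}((0,T];H)$, and
\[
\int_0^T\langle u,\partial_t\psi\rangle\rd t=\int_0^T(\varphi(u),\psi)_H\rd t
\qquad\mbox{for all }\psi\in C_c^1((0,T);H).
\]
\end{defn}

\begin{thm}\label{T1}
For every $u_0\in H^*$ and $T>0$, Problem \eqref{prob} has exactly one $H^*$-solution. It satisfies
\begin{equation}\label{est}
t\|\partial_tu\|_{H^*}=t\|\varphi(u)\|_H\le\|u_0\|_{H^*}\ \mbox{ for a.e. }t,\qquad
\int_0^\infty\!\!\int u\,\varphi(u)\rd x\rd t\le\tfrac12\|u_0\|_{H^*}^2.
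\end{equation}
The maps $\mathcal T_t:u_0\mapsto u(t)$ form a semigroup of contractions of $H^*$. They are compact
for $t>0$ if $|\varphi(r)|\ge c|r|^m-C$ for some $c>0$ and $m>(d-2s)_+/(d+2s)$, and in particular
for equation \eqref{eq}.
\end{thm}

\subsection{Large-time behaviour}

Now let $\varphi(r)=r^m$ with $m>1$, and put
\[
p=\frac1{m-1},\qquad\kappa=\frac p{1-2^{-p}}.
\]
A {\sl profile} is a function $S\ge0$, $S\not\equiv0$, such that $S^m\in H$ and $\A(S^m)=pS$.
Equivalently, $U(t)=t^{-p}S$ is a nontrivial nonnegative solution of \eqref{eq} for $t>0$. In the
next three theorems, $u$ is any nonnegative $H^*$-solution with $u\not\equiv0$.

\begin{thm}\label{T2}
There is exactly one profile $S$. It is positive and bounded, $u\le U$, and
\[
\lim_{t\to\infty}t^p\|u(t)-U(t)\|_\infty=0.
\]
\end{thm}

Replacing $S$ by $(c/p)^pS$ gives the corresponding elliptic result.

\begin{cor}\label{C}
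For every $c>0$, the equation $\A(S^m)=cS$ has exactly one nontrivial nonnegative solution with
$S^m\in H$.
\end{cor}

The relative error is governed by a single number attached to the datum,
\begin{equation}\label{t1}
t_1=\inf\{a>0:\ Gu_0\ge a^{-p}\,GS\}\in(0,\infty],\qquad\inf\emptyset=\infty.
\end{equation}

\begin{thm}\label{T3}
For both operators and all $t>0$,
\begin{equation}\label{two}
1-\Big(\frac t{t_1}\Big)^p\le\Big\|\frac{u(t)}{U(t)}-1\Big\|_\infty
\le\min\Big\{1,\frac{2\kappa\,t_1}t\Big\}.
\end{equation}
Thus the relative error is $O(1/t)$ if $t_1<\infty$, and it equals $1$ at all times if $t_1=\infty$.
\end{thm}

\begin{thm}\label{T4}
Let $\A$ be the RFL, or the SFL with $2s>1-1/m$. There is $\overline k=\overline k(m,d,s,\Omega)$
such that
\begin{equation}\label{rate}
\Big\|\frac{u(t)}{U(t)}-1\Big\|_\infty\le\frac2{m-1}\,\frac{t_0}{t_0+t}\qquad\mbox{for all }\
t\ge t_0:=\overline k\left[\frac{\int\Phi_1}{\langle u_0,\Phi_1\rangle}\right]^{m-1}.
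\end{equation}
In particular, $\|t^pu(t)-S\|_q=O(1/t)$ for $1\le q\le\infty$.
\end{thm}

\noindent\textbf{Remarks. }(i) Theorems \ref{T1} and \ref{T2} and Corollary \ref{C} are Theorems
2.2 and 2.3 and Corollary 2.4 of \cite{BSV}. Theorem \ref{T4} gives Theorems 2.5 and 2.6 there. The
rescaling $(1+t)^pu$ used in that paper differs from $t^pu$ by $O(1/t)$. The solution $U(t+1)$ shows
that the rate is sharp.

\smallskip\noindent(ii) Our statements depart from those printed in \cite{BSV} in four places. The
SFL with $2s\le1-1/m$ is excluded from Theorem \ref{T4}; the constant $\overline k$ depends on
$\Omega$ and not only on $|\Omega|$; compactness carries a growth condition; and $\varphi(u)$ need
not be integrable in $H$ up to $t=0$. The Appendix shows that the statements are false without
these changes. The first obstruction was discovered in \cite{BFV}. In the excluded range Theorems
\ref{T1}, \ref{T2} and \ref{T3} still hold, but we do not determine the rate of $\|t^pu-S\|_q$ when
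$t_1=\infty$.

\smallskip\noindent(iii) For the RFL the proofs use no regularity of $\partial\Omega$.

\section{Construction and uniqueness of $H^*$-solutions}

\subsection{Functional tools}

As in \cite{BSV}, we rely on the textbook theorem on gradient flows of convex functions
\cite[Chapters III and IV]{Br2}.

\begin{thm}\label{BK}
Let $X$ be a Hilbert space. Let $\Psi:X\to[0,\infty]$ be convex, lower semicontinuous and finite on
a dense set, with $\Psi(0)=0$. Then $J_h=(I+h\,\partial\Psi)^{-1}$ is defined on $X$ for $h>0$, and
\begin{equation}\label{exp}
u(t)=\lim_{n\to\infty}(J_{t/n})^nu_0
\end{equation}
exists for every $u_0\in X$. The function $u$ is continuous on $[0,\infty)$ and locally Lipschitz on
$(0,\infty)$, with $u(0)=u_0$, $-u'\in\partial\Psi(u)$ a.e., and $\int_0^\infty\|u'\|^2\le\Psi(u_0)$.
For every $t>0$ the set $\partial\Psi(u(t))$ has an element of norm at most $\|u_0\|/t$.
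\end{thm}

Uniqueness needs one more fact, a simple case of a property studied by Brezis and Browder
\cite{BB}. A version of it also appears in \cite{Br1,BSV}.

\begin{lem}\label{pair}
If $f\in H^*\cap L^1$, $w\in H$ and $fw\ge0$, then $\langle f,w\rangle=\int fw$.
\end{lem}

\begin{proof}
Let $\eta_k(r)=k\tanh(r/k)$, and take $\psi_n\in C_c^\infty(\Omega)$ with $\psi_n\to w$ in $H$ and
a.e. The test functions $\eta_k(\psi_n)$ converge to $\eta_k(w)$ boundedly a.e. By the Markov
property they are bounded in $H$, so they also converge weakly in $H$. Hence
$\langle f,\eta_k(w)\rangle=\int f\eta_k(w)$. As $k\to\infty$, we have $\eta_k(w)\rightharpoonup w$
in $H$ for the same reason, while $0\le f\eta_k(w)\uparrow fw$.
\end{proof}

\subsection{The gradient flow. Proof of Theorem \ref{T1}}

Let $j(r)=\int_0^r\varphi$, a nonnegative, convex and superlinear function. On $X=H^*$ define
$\Psi(u)=\int j(u)$ if $u\in L^1$, and $\Psi(u)=\infty$ otherwise.

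\step{1}{Theorem \ref{BK} applies.} The functional $\Psi$ is convex, and finite on the dense set
$L^\infty$. Suppose that $u_n\to u$ in $H^*$ and $\Psi(u_n)\le c$. Since $j$ is superlinear, the
Dunford--Pettis theorem gives a subsequence converging weakly in $L^1$, necessarily to $u$. The set
$\{f\in L^1:\int j(f)\le c\}$ is convex, and closed by Fatou's lemma. It is therefore weakly closed,
and $\Psi(u)\le c$.

\step{2}{Existence.} We claim that
\begin{equation}\label{sub}
f\in\partial\Psi(u)\quad\Longrightarrow\quad\varphi(u)=Gf\in H.
\end{equation}
Let $g\in L^\infty$ vanish outside $\{|u|\le n\}$. For every real $\varepsilon$, the subgradient
inequality reads
\[
\int\big(j(u+\varepsilon g)-j(u)\big)\ge\varepsilon(f,g)_{H^*}=\varepsilon\int g\,Gf.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0^\pm$, we get $\int g\,\varphi(u)=\int g\,Gf$ by
bounded convergence. Since $g$ and $n$ are arbitrary, \eqref{sub} follows. Consequently the curve
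\eqref{exp} satisfies $u'=-\A\varphi(u)$. It is an $H^*$-solution, and the first estimate in
\eqref{est} holds. The converse of \eqref{sub} is never needed.

\step{3}{Uniqueness and contraction.} Every $H^*$-solution satisfies
$u'=-\A\varphi(u)\in L^1_{\rm loc}((0,T];H^*)$, so it is locally absolutely continuous. For two
solutions, Lemma \ref{pair} gives, for a.e.\ $t$,
\[
\frac12\frac{\rm d}{{\rm d}t}\|u-\tilde u\|_{H^*}^2
=-\langle u-\tilde u,\varphi(u)-\varphi(\tilde u)\rangle
=-\int(u-\tilde u)\big(\varphi(u)-\varphi(\tilde u)\big)\le0.
\]
With continuity at $t=0$, this proves contraction and uniqueness, hence the semigroup property. The
choice $\tilde u=0$ gives the second estimate in \eqref{est}.

\step{4}{Compactness.} Fix $t>0$ and let $f=\A\varphi(u(t))\in\partial\Psi(u(t))$. Then
$\Psi(u(t))\le(f,u(t))_{H^*}\le\|u_0\|_{H^*}^2/t$. Under the growth condition, $\mathcal T_t$ thus
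maps bounded sets of $H^*$ to bounded sets of $L^{m+1}$. For $m\ge1$ we are done, since
$L^2\subset H^*$ is compact. For $m<1$, choose $q$ with $\max\{1,\frac{2d}{d+2s}\}<q<m+1$. By
\eqref{smooth}, $\|g\|_{H^*}^2=\int g\,Gg\le C\|g\|_q^2$. For $g$ in a bounded set of $L^{m+1}$, the
parts $g\mathbf 1_{\{|g|\le k\}}$ are bounded in $L^2$, and the parts $g\mathbf 1_{\{|g|>k\}}$ tend
to zero in $L^q$ uniformly as $k\to\infty$. Such a set is therefore totally bounded in $H^*$.\qed

\section{Asymptotic behaviour. Convergence to the friendly giant}\label{asym}

From now on $\varphi(r)=r^m$ with $m>1$. Note that $mp=p+1$, and that $u(t)\in L^{m+1}\subset L^2$
for $t>0$.

\subsection{Two comparison principles}

\begin{lem}\label{comp}
Let $u,\tilde u$ be $H^*$-solutions and let $t>0$.

{\rm(i)} If $u_0\le\tilde u_0$, then $u(t)\le\tilde u(t)$.

{\rm(ii)} If $Gu_0\le G\tilde u_0$, then $Gu(t)\le G\tilde u(t)$.
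\end{lem}

\begin{proof}
Both order relations are closed under convergence in $H^*$. By \eqref{exp}, it suffices to show
that $J_h$ preserves them. Let $a=J_hf$ and $\tilde a=J_h\tilde f$, which belong to $L^2$. By
\eqref{sub}, $z=a^m-\tilde a^m\in H$ and
\[
a-\tilde a+h\A z=f-\tilde f.
\]
(i) Let $f\le\tilde f$ and test with $z_+$. Since $(a-\tilde a)z_+\ge0$, \eqref{markov} gives
$\|z_+\|_H^2\le0$. Hence $a\le\tilde a$.

\noindent(ii) Let $Gf\le G\tilde f$ and put $y=G(a-\tilde a)$, so that $y+hz\le0$. Where $y>0$ we
have $z<0$, that is, $a<\tilde a$. Therefore
$\|y_+\|_H^2\le(y,y_+)_H=\int(a-\tilde a)y_+\le0$, and $y\le0$.
\end{proof}

\subsection{The main inequality. Proof of Theorem \ref{T2}}

\step{1}{Existence of a profile.} We use monotone iteration. Suppose that
\begin{equation}\label{W}
W\in L^\infty,\qquad W\ge c\,\Phi_1,\qquad G(W^{1/m})\le CW
\end{equation}
for some $c,C>0$. By \eqref{smooth}, $W=1$ is admissible. The map $N(V)=p\,G(V^{1/m})$ preserves
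order. Since $1/m<1$, we have $N(MW)\le MW$ for large $M$, while
\[
N(\varepsilon\Phi_1)\ge p\lambda_1^{-1}\varepsilon^{1/m}\|\Phi_1\|_\infty^{1/m-1}\Phi_1
\ge\varepsilon\Phi_1\qquad\mbox{for small }\varepsilon>0.
\]
The iterates $N^n(MW)$ thus decrease to a fixed point $S^m$. Then $S$ is a profile, and
\begin{equation}\label{Sb}
\varepsilon\Phi_1\le S^m\le MW.
\end{equation}

\step{2}{Upper bound and uniqueness of the profile.} Let $S$ be any profile. Then $S^m=pGS>0$, and
$U(t+a)$ is the solution with datum $a^{-p}S$. For $\tau>0$, Lemma \ref{comp}(i) gives
\[
\mathcal T_t\big(\min\{u(\tau),nS\}\big)\le U(t+n^{1-m})\le U(t).
\]
Letting $n\to\infty$ and then $\tau\to0$, we obtain $u\le U$. If $\tilde S$ is another profile,
this bound gives $(t+1)^{-p}\tilde S\le t^{-p}S$ for all $t$. Hence $\tilde S\le S$, and by symmetry
$\tilde S=S$.

\step{3}{Monotone convergence.} Put $v(t)=t^pu(t)$. For $\lambda\ge1$, the function
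$\lambda^pu(\lambda t)$ is the solution with datum $\lambda^pu_0\ge u_0$. By Lemma \ref{comp}(i),
$v(\lambda t)\ge v(t)$, which is the argument of \cite{BC}. As $t\to\infty$, $v(t)$ therefore
increases to a limit $v_\infty\le S$, $v_\infty\not\equiv0$, in every $L^q$ with $q<\infty$.
Integrating $\partial_tGu=-u^m$ over $(t,2t)$ and multiplying by $t^p$, we find
\begin{equation}\label{id}
Gv(t)-2^{-p}\,Gv(2t)=\int_1^2v(rt)^m\,\frac{{\rm d}r}{r^{p+1}},
\qquad\mbox{where }\int_1^2\frac{{\rm d}r}{r^{p+1}}=\frac1\kappa.
\end{equation}
In the limit $t\to\infty$ this becomes $p\,Gv_\infty=v_\infty^m$. Thus $v_\infty$ is a profile, and
$v_\infty=S$.

\step{4}{Uniform convergence.} Identity \eqref{id} also holds with $S$ in place of $v$. Subtract
the two identities. Since $G(S-v(2t))\ge0$, and $v(rt)\le v(2t)$ for $r\le2$, we get
\begin{equation}\label{key}
0\le S^m-v(2t)^m\le\kappa\,G\big(S-v(t)\big).
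\end{equation}
Fix a finite $q>\max\{1,d/2s\}$. Using $(S-v)^m\le S^m-v^m$ and \eqref{smooth}, we conclude that
\[
\|S-v(2t)\|_\infty^m\le C\,\|S-v(t)\|_q\longrightarrow0.
\]
This proves Theorem \ref{T2}.\qed

\section{Convergence in relative error with rates}

\subsection{Comparison of potentials. Proof of Theorem \ref{T3}}

Write $R(t)=\|u(t)/U(t)-1\|_\infty$. Since $0\le u\le U$, we have $R\le1$. If $t_1<\infty$, then
$Gu_0\ge GU(t_1)$, and Lemma \ref{comp}(ii) gives $Gu(t)\ge GU(t+t_1)$. Hence
\[
G\big(S-v(t)\big)\le\Big[1-\Big(1+\frac{t_1}t\Big)^{-p}\Big]GS\le\frac{t_1}t\,p\,GS
=\frac{t_1}t\,S^m.
\]
Insert this in \eqref{key}, with $t/2$ in place of $t$, and divide by $S^m$:
\[
0\le1-\frac{u(t)}{U(t)}\le1-\Big(\frac{v(t)}S\Big)^m\le\frac{2\kappa\,t_1}t.
\]
This is the upper bound. For the lower one, note that $Gu$ is nonincreasing in time. Thus
$Gu_0\ge Gu(t)\ge(1-R(t))\,t^{-p}GS$, which by \eqref{t1} means that
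$(1-R(t))\,t^{-p}\le t_1^{-p}$.\qed

\subsection{Two linear inequalities. Proof of Theorem \ref{T4}}

It only remains to bound $t_1$. The first inequality below is a uniform Hopf lemma. It is known
from \cite{BCa} for $s=1$, and for fractional operators it is usually derived from Green function
estimates, as in \cite{DGV}. We give direct proofs. For the RFL we use only that the kernel in
\eqref{form} is bounded below on $\Omega\times\Omega$, a property also exploited in \cite{BFR,BFV}.

\begin{lem}\label{lin}
Under the assumptions of Theorem \ref{T4}, there are $c_0,C_0>0$ such that
\begin{equation}\label{hopf}
Gf\ge c_0\,\Phi_1\int f\Phi_1\quad\mbox{for all }0\le f\in L^2,
\qquad\qquad G(\Phi_1^{1/m})\le C_0\,\Phi_1.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Case I. The restricted operator.} Let $\nu=c_{d,s}({\rm diam}\,\Omega)^{-d-2s}$. Expanding
\eqref{form}, we see that every $D=D_+-D_-\in H$ satisfies
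\[
(D,D_+)_H=\|D_+\|_H^2+c_{d,s}\iint\frac{D_+(x)D_-(y)}{|x-y|^{d+2s}}\rd x\rd y
\ge\|D_+\|_H^2+\nu\int D_+\int D_-.
\]
Put $\xi=G1$ and choose
\[
D=a\xi-Gf,\qquad a=\frac{\int Gf}{\nu^{-1}+\int\xi}=\frac{\int f\xi}{\nu^{-1}+\int\xi}.
\]
Then $\int D_-\ge-\int D=a/\nu$. Also $\A D=a-f\le a$, so $(D,D_+)_H\le a\int D_+$. It follows that
$D_+=0$, that is, $Gf\ge c\,\xi\int f\xi$. The choice $f=\Phi_1$ gives $\xi\le C\Phi_1$, and
conversely $\Phi_1=\lambda_1G\Phi_1\le\lambda_1\|\Phi_1\|_\infty\,\xi$. So $\xi$ and $\Phi_1$ are
comparable. Since $G(\Phi_1^{1/m})\le C\xi$, both inequalities follow.

\medskip\noindent\textbf{Case II. The spectral operator.} Let $P_t$ be the classical Dirichlet heat
semigroup, so that
\begin{equation}\label{G}
G=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_t\rd t,\qquad P_t\Phi_1=e^{-\mu t}\Phi_1,\quad
\mu=\lambda_1^{1/s}.
\end{equation}
By the classical Hopf lemma, $\nabla\Phi_1\ne0$ on $\partial\Omega$, and $\Phi_1$ is comparable to
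$\delta={\rm dist}(\cdot,\partial\Omega)$. Fix a ball $B\Subset\Omega$. The parabolic Hopf lemma gives
$P_1\mathbf 1_B\ge c\,\Phi_1$. The kernel of $P_t$ is positive and continuous, hence bounded below
on $B\times B$ for $1\le t\le2$. For these $t$,
\[
P_{t+2}f=P_1P_tP_1f\ge c\,P_1\mathbf 1_B\int_BP_1f=c\,P_1\mathbf 1_B\int f\,P_1\mathbf 1_B
\ge c'\,\Phi_1\int f\Phi_1.
\]
By \eqref{G}, this gives the first inequality. For the second we use the standard bound
\begin{equation}\label{P1}
P_t1\le C_1t^{-1/2}\,\Phi_1\qquad\mbox{for all }t>0.
\end{equation}
To check it, let $y=K\Phi_1/\sqrt t$ and $b=1-(1-y)_+^2\le2y$. Where $y<1$,
\[
b_t-\Delta b\ge t^{-1}\big(2K^2|\nabla\Phi_1|^2-\tfrac14\big).
\]
For $t\le1$ this region lies in the boundary strip $\{\Phi_1<1/K\}$, where the right-hand side is
nonnegative if $K$ is large. Thus $b$ is a nonnegative supersolution, of class $C^{1,1}$ in $x$,
with initial value $1$. So $P_t1\le b$ for $t\le1$, and
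$P_t1=P_{t-1}P_11\le2Ke^{-\mu(t-1)}\Phi_1$ for $t\ge1$. This proves \eqref{P1}.

Now H\"older's inequality, with $\theta=1/m$, gives
\[
P_t(\Phi_1^\theta)\le(P_t\Phi_1)^\theta(P_t1)^{1-\theta}
\le Ce^{-\theta\mu t}\,t^{-(1-\theta)/2}\,\Phi_1.
\]
The right-hand side is integrable against $t^{s-1}\rd t$ precisely when $2s>1-\theta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T4}.} By \eqref{hopf}, $W=\Phi_1$ is admissible in \eqref{W}.
Since the profile is unique, \eqref{Sb} gives $p\,GS=S^m\le M\Phi_1$. Apply \eqref{hopf} to
$f=u(\tau)$ and let $\tau\to0$:
\[
Gu_0\ge c_0\langle u_0,\Phi_1\rangle\,\Phi_1\ge\frac{c_0\,p}M\,\langle u_0,\Phi_1\rangle\,GS.
\]
Here $\langle u_0,\Phi_1\rangle=\lambda_1\int\Phi_1\,Gu_0>0$, because $Gu_0$ is nonnegative and
nontrivial. Therefore
\[
\frac{2\kappa}p\,t_1\le t_0:=\frac{2\kappa}p
\left[\frac M{c_0\,p\,\langle u_0,\Phi_1\rangle}\right]^{m-1},
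\]
and $t_0$ has the form required in \eqref{rate}. For $t\ge t_0$, Theorem \ref{T3} gives
$R(t)\le p\,t_0/t\le2p\,t_0/(t_0+t)$. The last assertion follows because $S$ is bounded.\qed

\section{Appendix. Why the restrictions are necessary}

Nothing in this section is used in the proofs above.

\medskip\noindent\textbf{The SFL with $2s\le1-1/m$. }Let $0\le u_0\le C\Phi_1$ be nontrivial. We show
that $t_1=\infty$. By Theorem \ref{T3}, the relative error then equals $1$ for all times, in
agreement with \cite{BFV}.

If $t_1<\infty$, then $GS\le CGu_0\le C\Phi_1$. With $\theta=1/m$, the lower bound in \eqref{Sb} gives
$G(\Phi_1^\theta)\le C\Phi_1$. Let $g_t=-\partial_tP_t1\ge0$. Then $P_tg_r=g_{t+r}$ and
$\int g_r\Phi_1\le\mu\int\Phi_1$, so by \eqref{G}
\[
\int_r^\infty t^{s-1}\!\int\Phi_1^\theta g_t\rd x\rd t
\le\int_0^\infty t^{s-1}\!\int\Phi_1^\theta g_{t+r}\rd x\rd t
=\Gamma(s)\int g_r\,G(\Phi_1^\theta)\le C
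\]
for every $r>0$. By \eqref{P1}, $\int_0^{\tau(x)}g_t(x)\rd t\ge1/2$ for $\tau(x)=(2C_1\Phi_1(x))^2$.
Letting $r\to0$, we obtain $\int\Phi_1^{\theta+2s-2}<\infty$. This forces $2s>1-\theta$, a
contradiction.

The rate $1/t$ can fail even in $L^1$. For the same data, \eqref{id} gives
$v(t)^m\le\kappa\,Gv(t)\le\kappa\,t^pGu_0\le Ct^p\delta$. If $2s<1-1/m$, then $S\ge c\,\delta^{2sp}$ by
\cite[Theorem 3.2]{BFV}. Hence $v(t)\le S/2$ where $\delta\le c\,t^{-1/(m-1-2sm)}$, and for large $t$
\[
\|S-v(t)\|_1\ge c\,t^{-(1+2sp)/(m-1-2sm)}.
\]
For $m=4$ and $s=1/16$, the right-hand side is $c\,t^{-5/12}$.

\medskip\noindent\textbf{Dependence on the domain. }For $d\ge2$, let $\Omega_n$ be smooth dumbbells
of a fixed volume, symmetric in $x_1$ and containing the unit balls $B_n^\pm$ centred at $\pm ne_1$.
Let $u_0=\mathbf 1_{\{x_1>0\}}$, so that the quotient in \eqref{rate} equals $2$. The kernel of $G$ is
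at most the Riesz kernel, so $Gu_0\le Cn^{2s-d}$ on $B_n^-$. On the other hand, $G$ increases with
the domain. A fixed small multiple $V$ of the first eigenfunction of $B_n^-$ therefore satisfies
$N(V)\ge V$, and the iteration of Section \ref{asym} gives $p\,GS=S^m\ge V$. Thus $t_1\to\infty$, and
by \eqref{two} the constant $\overline k$ cannot stay bounded.

\medskip\noindent\textbf{Compactness. }Let $\varphi(r)=r^m$ with $0<m\le(d-2s)/(d+2s)$. Assume that
$0\in\Omega$, take $0\ne g\in C_c^\infty(\RR^d)$, and put $g_n(x)=n^{(d+2s)/2}g(nx)$ for large $n$.
This sequence is bounded in $L^{m+1}$ and tends to $0$ in $L^1$. Testing it with $n^{-2s}g_n$, and
using $\|\psi\|_H\le\|\psi\|_2^{1-s}\|\nabla\psi\|_2^s$, we find $\|g_n\|_{H^*}\ge c>0$. The unit
vectors $f_n=g_n/\|g_n\|_{H^*}$ thus tend weakly to $0$ in $H^*$, and $\Psi(f_n)\le C$. By Theorem
\ref{BK}, $\|\mathcal T_tf_n-f_n\|_{H^*}^2\le Ct$. If $Ct<1/4$, no subsequence of $\mathcal T_tf_n$
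converges.

\medskip\noindent\textbf{Integrability at $t=0$. }Theorem \ref{BK} gives $\varphi(u)\in L^2(0,T;H)$
whenever $\Psi(u_0)<\infty$. For general data even $L^1(0,T;H)$ fails. Take $\varphi(r)=r$, choose
eigenvalues with $\lambda_{k_{n+1}}\ge2\lambda_{k_n}$, and let
$u_0=\sum_nn^{-1}\lambda_{k_n}^{1/2}\Phi_{k_n}\in H^*$. The intervals
$(1/\lambda_{k_n},2/\lambda_{k_n})$ are disjoint, and the integral of $\|u(t)\|_H$ over the $n$-th one
is at least $e^{-2}/n$.

\end{document}
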